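\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem*{remark}{Remark}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}

\title{Quantum periods and free rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of He, Sheshmani and Yau on regularized quantum periods. If a birational map $g:X\dashrightarrow X'$ of $\mathbb{Q}$-factorial terminal Fano threefolds contracts a single prime divisor $E$, and its inverse contracts none, then
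$$
\lim_{r\rightarrow+\infty}\widehat{G}_{X,rE}(t)=\widehat{G}_{X'}(t).
$$
We express both sides in terms of the free rational curves through a very general point of a common open subset. The argument consists of a dimension count and the projection formula. It uses neither a degeneration formula nor weak factorization, and it works in every dimension and for any number of contracted divisors.
\end{abstract}

\maketitle

\section{Introduction}

The regularized quantum period of a Fano variety collects the descendant Gromov-Witten invariants of rational curves through one point. He and Sheshmani studied how it changes under divisorial contractions, first of smooth Fano threefolds \cite{HS25} and then of several classes of terminal ones \cite{HS26}. He, Sheshmani and Yau \cite{HSY26} defined it for all terminal Fano threefolds, using logarithmic invariants of a resolution, and proved a limit formula for birational contractions which may involve flips. The purpose of this paper is to give a simpler proof of that formula.

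The difficulty is that the two periods are defined by virtual classes attached to different resolutions, and these resolutions need not be Fano. In \cite{HSY26}, resolutions are connected by weak factorization. Each blow-up is then treated by constructing two degenerations and applying the logarithmic decomposition and gluing formulas to both. We evaluate each period directly instead.

Let $X$ be a terminal Fano variety, let $U\subseteq X$ be any smooth open subset whose complement has codimension at least two, and let $x\in U$ be very general. We show in Theorem \ref{thm:formula} that
\begin{equation}\label{eq:period}
\widehat{G}^{\mathrm{res}}_{X,D}(t)=1+\sum_{d\geq2}d!\,t^{d}\sum_{S}w_{X}(S)\,e^{-D\cdot\beta_{S}},
\qquad w_{X}(S)=\int_{[\overline{S}]}\psi^{d-2}.
\end{equation}
Here $S$ runs over the components of the space of pointed rational curves $(\mathbb{P}^{1},\infty)\rightarrow(U,x)$ of anticanonical degree $d$, the class of these curves is $\beta_{S}$, and $\overline{S}$ is the closure of $S$ among stable maps to $X$. Moreover, $w_{X}(S)$ does not change if $X$ is replaced by another projective compactification of $U$. Taking $D=rE$ and letting $r$ grow leaves only the curves disjoint from $E$, and this gives the following theorem.

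\begin{theorem}[also Theorem \ref{thm:main}]\label{thm:intro}
Let $g:X\dashrightarrow X'$ be a birational map of terminal Fano varieties whose inverse contracts no prime divisor. Let $E$ be an effective $\mathbb{Q}$-Cartier divisor on $X$ whose support is the union of the prime divisors contracted by $g$. Then, coefficient by coefficient,
$$
\lim_{r\rightarrow+\infty}\widehat{G}^{\mathrm{res}}_{X,rE}(t)=\widehat{G}^{\mathrm{res}}_{X'}(t).
$$
\end{theorem}

For $\mathbb{Q}$-factorial threefolds and a prime divisor $E$, this is \cite[Theorem 1.1]{HSY26}. Only definitions are taken from that paper. In particular, \eqref{eq:period} proves again that the period is well defined and independent of the resolution. The same formula holds for orbifold invariants (Proposition \ref{prop:orbifold}), so the version of the theorem for terminal quotient singularities follows too. We do not treat the results of \cite{HSY26} on higher genus, several insertions, or $\mathbb{Q}$-smoothings, which the theorem does not require.

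The main step is that $\psi^{d-2}$ vanishes on cycles of stable maps which are reducible or leave $U$. The idea that reducible curves do not contribute to a quantum period, because $\psi$ sees only the marked component, appears in work of Mandel \cite[Lemma 2.2]{Man19}. The closest earlier result is due to Wu \cite[Lemma 2.4]{Wu26}. It contains \eqref{eq:period} for smooth $X=U$, and Wu credits the boundary estimate for pseudoindex at least two to a preprint of OpenAI. Our count of the attaching points in Proposition \ref{prop:boundary}, and its use to discard boundary cycles, are the same as in Wu's proof. We carry out the count on the singular variety itself, where positive discrepancies control the curves leaving $U$. Discrepancies play a similar role for virtual dimensions in \cite[\S 3.2]{HSY26}, and our estimate is a variant of the fact that a general free curve avoids a given subset of codimension two \cite[II.3.7]{Kol96}. Johnston \cite{Joh25} also compares periods through curve counts which do not depend on a compactification, in the setting of log Calabi-Yau pairs. Our contribution is to prove \eqref{eq:period} for the logarithmic invariants of a terminal $X$ and for every $U$, and to deduce Theorem \ref{thm:intro} from the invariance of the numbers $w_{X}(S)$.

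\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and states the standard facts that we use.

Section \ref{sec:lemmas} proves the discrepancy estimate, the vanishing on the boundary, and the invariance of $w_{X}(S)$. No virtual class appears there.

Section \ref{sec:invariants} derives \eqref{eq:period}, for resolutions and for orbifolds.

Section \ref{sec:main} deduces the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stable maps and free curves}

In this subsection, we introduce the spaces of rational curves through a point.

\begin{convention}
We work over $\mathbb{C}$. A \emph{terminal Fano variety} is a normal projective variety $X$ with terminal singularities and with $-K_{X}$ ample. Curve classes are taken in $H_{2}(-,\mathbb{Z})$, and the \emph{degree} of a class $\beta$ on $X$ is the rational number $-K_{X}\cdot\beta$. An open subset of $X$ is \emph{big} if it lies in the smooth locus $X_{sm}$ and its complement has codimension at least two.

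Chow groups of Deligne-Mumford stacks have rational coefficients \cite{Vis89}. The empty stack has dimension $-\infty$. A property holds at a \emph{very general} point if it holds outside a countable union of proper closed subsets.
\end{convention}

Let $V$ be a projective variety, possibly singular. The stack $\Mbar_{0,m}(V,\beta)$ of stable maps is a proper Deligne-Mumford stack, and it is nonempty for only finitely many $\beta$ of bounded degree against an ample divisor. A morphism $p:V\rightarrow V'$ of projective varieties with $p_{*}\beta\neq0$ induces a morphism of these stacks by composition and stabilization \cite{BM96}. On $\Mbar_{0,1}(V,\beta)$, we write $\ev$ for the evaluation map and $\psi$ for the first Chern class of the cotangent line at the marking.

\begin{definition}[Curves through a point]
For $x\in V$ and an open subset $U\ni x$, consider the stacks
$$
R(U,\beta)\subseteq M_{x}(V,\beta)\subseteq\Mbar_{x}(V,\beta):=\ev^{-1}(x)\subseteq\Mbar_{0,1}(V,\beta).
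$$
Here $M_{x}(V,\beta)$ consists of the maps with smooth source, and $R(U,\beta)$ of those whose image also lies in $U$. Both are open in $\Mbar_{x}(V,\beta)$.

If $U$ is smooth and $d\geq2$, let $R_{d}(U)$ be the stack of maps $f$ from a smooth one-pointed rational curve to $U$ which send the marking to $x$ and satisfy $\deg f^{*}T_{U}=d$. It depends only on $(U,x)$, and not on $V$.
\end{definition}

\begin{definition}[Tails]\label{def:tails}
Let $f:C\rightarrow V$ be a one-pointed stable map of genus zero, and let $C_{0}$ be the irreducible component containing the marking. The \emph{tails} $C_{1},\ldots,C_{m}$ are the connected components of the closure of $C\setminus C_{0}$. Each meets $C_{0}$ in one point. By stability, $f$ is nonconstant on every tail, and $m\geq2$ if $f$ is constant on $C_{0}$.
\end{definition}

A nonconstant map $f$ from $\mathbb{P}^{1}$ to a smooth variety $W$ is \emph{free} if $f^{*}T_{W}$ is globally generated.

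\begin{proposition}[Free curves, cf. {\cite[II.1.7, II.3.5, II.3.11]{Kol96}}]\label{prop:free}
Let $W$ be a smooth projective variety.
\begin{enumerate}
\item Every nonconstant map $\mathbb{P}^{1}\rightarrow W$ through a very general point is free.
\item Let $f$ be free of class $\beta$, and put $e=-K_{W}\cdot\beta$. Then $e\geq2$. For any choice of the marking, $\ev:\Mbar_{0,1}(W,\beta)\rightarrow W$ is smooth at $f$ of relative dimension $e-2$.
\end{enumerate}
\end{proposition}

\subsection{Quantum periods}

In this subsection, we recall the definitions of \cite[\S\S 4.1, 4.6]{HSY26}. They are stated there for threefolds and make sense in any dimension. Let $X$ be a terminal Fano variety of dimension $n$.

\begin{definition}[Good resolutions]
A resolution $p:Y\rightarrow X$ with $Y$ projective is \emph{good} if it is an isomorphism over $X_{sm}$ and the reduced preimage $B=\sum_{i}B_{i}$ of the singular locus is a divisor with simple normal crossings.
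\end{definition}

Let $\alpha$ be a class on $Y$ with $B_{i}\cdot\alpha=0$ for all $i$. Denote by $\mathscr{M}_{\alpha}$ the stack of basic stable logarithmic maps to $(Y,B)$ of genus zero and class $\alpha$, with a single marking, of contact order zero. We need only the following features of its construction.

\begin{proposition}[Stable logarithmic maps, cf. \cite{GS13,AC14}]\label{prop:log}
The stack $\mathscr{M}_{\alpha}$ is a proper Deligne-Mumford stack with a forgetful morphism to $\Mbar_{0,1}(Y,\alpha)$, and it has a virtual class of dimension $-(K_{Y}+B)\cdot\alpha+n-2$. Over the open substack of free maps $\mathbb{P}^{1}\rightarrow Y\setminus B$, the forgetful morphism is an isomorphism and the virtual class restricts to the fundamental class.
\end{proposition}

The last sentence holds because the logarithmic structure of the target is trivial on $Y\setminus B$, and the obstruction space $H^{1}(\mathbb{P}^{1},f^{*}T_{Y})$ of a free map vanishes.

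\begin{definition}[Regularized quantum periods]\label{def:period}
For a class $\beta$ on $X$ whose degree $d$ is an integer at least $2$, put
$$
\langle\tau_{d-2}\mathbf{1}\rangle^{X,p}_{\beta}=\sum_{\substack{p_{*}\alpha=\beta\\ B_{i}\cdot\alpha=0\ \forall i}}I_{\alpha},
\qquad
I_{\alpha}=\int_{[\mathscr{M}_{\alpha}]^{\mathrm{vir}}}\psi^{d-2}\,\ev^{*}\mathbf{1},
$$
where $\mathbf{1}$ is the point class, and $\psi$ and $\ev$ come from $\Mbar_{0,1}(Y,\alpha)$. For $D\in N^{1}(X)_{\mathbb{C}}$, put
$$
\widehat{G}^{\mathrm{res}}_{X,D}(t)=1+\sum_{d\geq2}d!\,t^{d}\sum_{-K_{X}\cdot\beta=d}\langle\tau_{d-2}\mathbf{1}\rangle^{X,p}_{\beta}\,e^{-D\cdot\beta},
\qquad
\widehat{G}^{\mathrm{res}}_{X}=\widehat{G}^{\mathrm{res}}_{X,0}.
$$
Theorem \ref{thm:formula} will show that each coefficient is a finite sum and does not depend on $p$.
\end{definition}

\section{Lemmas on rational curves through a point}\label{sec:lemmas}

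In this section, we study integrals of $\psi$ over ordinary cycles of stable maps. The following data are fixed until the end of Section \ref{sec:invariants}.

\begin{setup}\label{setup}
Let $X$ be a terminal Fano variety and let $U\subseteq X$ be a big open subset. Blowing up $X\setminus U$ and resolving, we obtain a projective resolution $\pi:W\rightarrow X$ which is an isomorphism over $U$, such that $\pi^{-1}(X\setminus U)$ is a union of prime divisors $F_{j}$. These are exactly the exceptional divisors of $\pi$. Since $X$ is terminal,
$$
K_{W}=\pi^{*}K_{X}+\sum_{j}a_{j}F_{j},\qquad a_{j}>0.
$$
Fix $x\in U$ such that every nonconstant map $\mathbb{P}^{1}\rightarrow W$ through $x$ is free. A very general point has this property, by Proposition \ref{prop:free}.
\end{setup}

\subsection{The discrepancy estimate}

\begin{lemma}[Dimension of families of irreducible curves]\label{lem:dimension}
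In Set-up \ref{setup}, let $\beta\neq0$ be a class of degree $e$.
\begin{enumerate}
\item If $e<2$, then $\Mbar_{x}(X,\beta)$ is empty.
\item Every map in $R(U,\beta)$ is free, and $R(U,\beta)$ is smooth of dimension $e-2$ at each of its points.
\item The complement $M_{x}(X,\beta)\setminus R(U,\beta)$ has dimension less than $e-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map $f\in M_{x}(X,\beta)$ lifts uniquely to $\widetilde{f}:\mathbb{P}^{1}\rightarrow W$. Let $\widetilde{\beta}$ be the class of the lift. Since $\widetilde{f}$ passes through $x$, it is free and its image lies in no $F_{j}$. Hence
$$
2\leq-K_{W}\cdot\widetilde{\beta}=e-\sum_{j}a_{j}F_{j}\cdot\widetilde{\beta}\leq e,
$$
and the last inequality is strict if the image of $f$ is not contained in $U$.

Any nonconstant stable map through $x$ has a nonconstant component through $x$. We have just seen that this component has degree at least $2$, and the other components have nonnegative degree. This proves (1). Assertion (2) is Proposition \ref{prop:free}(2), as $U$ is open in $W$.

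The complement in (3) is covered by the images of the stacks $M_{x}(W,\widetilde{\beta})$ with $\pi_{*}\widetilde{\beta}=\beta$ and $-K_{W}\cdot\widetilde{\beta}<e$. There are countably many of them, and each has dimension less than $e-2$ by Proposition \ref{prop:free}(2). Since $\mathbb{C}$ is uncountable, (3) follows.
\end{proof}

\subsection{Vanishing on the boundary}

The reducible maps may form families of arbitrarily large excess dimension. However, $\psi$ depends only on the marked component together with its special points, and these data have few moduli. For smooth $X=U$, the following count is the one in \cite[Lemma 2.4]{Wu26}.

\begin{proposition}[Vanishing of boundary cycles]\label{prop:boundary}
In Set-up \ref{setup}, let $\beta$ be a class of integral degree $d\geq2$. Let $\Sigma\subseteq\Mbar_{x}(X,\beta)$ be an integral closed substack of dimension $d-2$ which is disjoint from $R(U,\beta)$. Then
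$$
\int_{[\Sigma]}\psi^{d-2}=0.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dimension}(3), $\Sigma$ does not meet the open substack $M_{x}(X,\beta)$. So every map in $\Sigma$ has $m\geq1$ tails. Let $\beta_{0}$ be the class of its marked component, let $\beta_{1},\ldots,\beta_{m}$ be the classes of its tails, and let $d_{i}$ be the degree of $\beta_{i}$. Since $-K_{X}$ is ample, $d_{i}>0$ for $i\geq1$, and only finitely many tuples $(\beta_{0},\ldots,\beta_{m})$ occur.

For each tuple, let $G$ be the proper stack of collections
$$
(f_{0};z_{0},\ldots,z_{m})\in\Mbar_{0,m+1}(X,\beta_{0}),\qquad f_{i}\in\Mbar_{0,1}(X,\beta_{i})\quad(1\leq i\leq m)
$$
with $f_{0}(z_{0})=x$ and $f_{0}(z_{i})=\ev(f_{i})$ for $i\geq1$. Let $G^{\circ}\subseteq G$ be the open substack where $f_{0}$ has smooth source. Gluing and projection give proper morphisms
$$
\gamma:G\rightarrow\Mbar_{x}(X,\beta),\qquad\rho:G\rightarrow\Mbar_{0,m+1}(X,\beta_{0}).
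$$
The fibres of $\gamma$ are finite. Gluing does not change the source near $z_{0}$, so $\gamma^{*}\psi=\rho^{*}\psi_{0}$ on all of $G$, where $\psi_{0}$ is the cotangent class at $z_{0}$.

The finitely many sets $\gamma(G^{\circ})$ cover $\Sigma$. Hence, for some tuple, there is an integral closed substack $\Sigma'\subseteq G$ which meets $G^{\circ}$ and maps onto $\Sigma$. Then $\gamma_{*}[\Sigma']=c[\Sigma]$ with $c>0$, and the projection formula gives
$$
c\int_{[\Sigma]}\psi^{d-2}=\int_{\rho_{*}[\Sigma']}\psi_{0}^{d-2}.
$$
As $\rho(\Sigma')$ lies in the closure of $\rho(G^{\circ})$, it suffices to show that $\dim\rho(G^{\circ})<d-2$.

Suppose that $\beta_{0}=0$. Every tail then passes through $x$, so $d\geq2m$ by Lemma \ref{lem:dimension}(1). Therefore
$$
\dim\rho(G^{\circ})\leq\dim\Mbar_{0,m+1}=m-2<d-2.
$$

Suppose that $\beta_{0}\neq0$. Forgetting $z_{1},\ldots,z_{m}$ maps $\rho(G^{\circ})$ to $M_{x}(X,\beta_{0})$, which has dimension at most $d_{0}-2$ by Lemma \ref{lem:dimension}. The point $z_{i}$ lies in $f_{0}^{-1}(N_{i})$, where $N_{i}$ is the closed set $\ev(\Mbar_{0,1}(X,\beta_{i}))$. If $d_{i}<2$, then $x\notin N_{i}$ by Lemma \ref{lem:dimension}(1), so $f_{0}^{-1}(N_{i})$ is finite. Thus, for fixed $f_{0}$, only the points $z_{i}$ with $d_{i}\geq2$ can move, and
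$$
\dim\rho(G^{\circ})\leq d_{0}-2+\#\{i\geq1:d_{i}\geq2\}<d_{0}-2+\sum_{i=1}^{m}d_{i}=d-2.
$$
The inequality is strict because $m\geq1$ and each tail adds less than its degree to the count: it adds $1$ if $d_{i}\geq2$, and $0$ if $0<d_{i}<2$.
\end{proof}

\subsection{Independence of the compactification}

A birational morphism does not preserve $\psi$ in general, because stabilization may contract the marked component. This cannot happen when the marking maps to a point over which the morphism is an isomorphism.

\begin{lemma}[Pullback of the cotangent class]\label{lem:psi}
Let $q:Z\rightarrow V$ be a morphism of projective varieties which is an isomorphism over an open neighborhood of a point $x\in V$. Then the induced morphism $\overline{q}:\Mbar_{x}(Z,\alpha)\rightarrow\Mbar_{x}(V,q_{*}\alpha)$ satisfies $\overline{q}^{*}\psi=\psi$.
\end{lemma}

\begin{proof}
Let $f:C\rightarrow Z$ be a point of $\Mbar_{x}(Z,\alpha)$. We have $q^{-1}(x)=\{x\}$. So if $f$ is nonconstant on a connected subcurve whose image contains $x$, then $q\circ f$ is nonconstant on it too. In particular, $q_{*}\alpha\neq0$ and $\overline{q}$ is defined.

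If $f$ is nonconstant on the marked component $C_{0}$, then so is $q\circ f$. Otherwise $f(C_{0})=\{x\}$, there are at least two tails, and $q\circ f$ is nonconstant on each of them. In both cases $C_{0}$ survives the stabilization of $q\circ f$. Hence the stabilization of the universal curve is an isomorphism near the marked section, and it identifies the two cotangent lines.
\end{proof}

We return to Set-up \ref{setup}. The stack $R_{d}(U)$ is the disjoint union of the $R(U,\beta)$ with $\beta$ of degree $d$. It is therefore of finite type, and by Lemma \ref{lem:dimension}(2) its finitely many connected components are integral of dimension $d-2$.

\begin{definition}[Weights]
Let $S$ be a component of $R_{d}(U)$, and let $V$ be a projective variety containing $U$ as an open subset. The curves of $S$ have a common class $\alpha$ on $V$, and $S$ is open in $\Mbar_{x}(V,\alpha)$. Let $\overline{S}$ be its closure there, with the reduced structure. The \emph{weight} of $S$ in $V$ is
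$$
w_{V}(S)=\int_{[\overline{S}]}\psi^{d-2}.
$$
We write $\beta_{S}$ for the class of the curves of $S$ on $X$.
\end{definition}

\begin{corollary}[Invariance of weights]\label{cor:weight}
If two projective varieties $V$ and $V'$ contain $U$ as an open subset, then $w_{V}(S)=w_{V'}(S)$.
\end{corollary}

\begin{proof}
Let $Z$ be the closure of the diagonal copy of $U$ in $V\times V'$. The projection $q:Z\rightarrow V$ is an isomorphism over $U$. The proper morphism $\overline{q}$ is the identity on $S$, so it pushes the fundamental cycle of one closure of $S$ forward to that of the other. Lemma \ref{lem:psi} and the projection formula give $w_{Z}(S)=w_{V}(S)$. By symmetry, $w_{Z}(S)=w_{V'}(S)$.
\end{proof}

\section{Point descendants of terminal Fano varieties}\label{sec:invariants}

In this section, we push the virtual classes forward to the space of stable maps to $X$ and apply Proposition \ref{prop:boundary}.

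\subsection{The invariants of a good resolution}

\begin{theorem}[Periods as sums of weights]\label{thm:formula}
In Set-up \ref{setup}, let $p:Y\rightarrow X$ be any good resolution, and let $\beta$ be a class of integral degree $d\geq2$. Then only finitely many terms $I_{\alpha}$ in Definition \ref{def:period} are nonzero, and
$$
\langle\tau_{d-2}\mathbf{1}\rangle^{X,p}_{\beta}=\sum_{S\in\pi_{0}R(U,\beta)}w_{X}(S).
$$
Consequently, $\widehat{G}^{\mathrm{res}}_{X,D}$ is well defined, is independent of $p$, and is given by \eqref{eq:period}.
\end{theorem}

\begin{proof}
Regard $U$ as an open subset of $Y\setminus B$. Fix $\alpha$ with $p_{*}\alpha=\beta$ and $B_{i}\cdot\alpha=0$ for all $i$, and let $\mathcal{S}_{\alpha}$ be the set of components of $R(U,\beta)$ whose curves have class $\alpha$ on $Y$.

The divisor $K_{Y}+B-p^{*}K_{X}$ is supported on $B$, so $\mathscr{M}_{\alpha}$ has virtual dimension $d+n-2$. Let $\iota:\{x\}\hookrightarrow Y$ be the inclusion, and let $\mathscr{M}_{\alpha,x}\subseteq\mathscr{M}_{\alpha}$ be the fibre of $\ev$ over $x$. Consider the proper morphism
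$$
h:\mathscr{M}_{\alpha,x}\rightarrow\Mbar_{x}(Y,\alpha)\rightarrow\Mbar_{x}(X,\beta),
$$
and choose a $(d-2)$-cycle $\xi$ representing $h_{*}\iota^{!}[\mathscr{M}_{\alpha}]^{\mathrm{vir}}$. By Lemma \ref{lem:psi} and the projection formula,
$$
I_{\alpha}=\int_{\iota^{!}[\mathscr{M}_{\alpha}]^{\mathrm{vir}}}\psi^{d-2}=\int_{\xi}\psi^{d-2}.
$$

We compute $\xi$ on the open substack $R(U,\beta)$. If a stable map to $Y$ lands in $U$ after composition with $p$, then it already lands in $U$, and no stabilization occurs. By Lemma \ref{lem:dimension}(2) and Proposition \ref{prop:log}, $h$ therefore identifies $h^{-1}(R(U,\beta))$ with the union of the components in $\mathcal{S}_{\alpha}$. Near these free maps, the virtual class is the fundamental class and $\ev$ is smooth. So the class of $\xi$ restricts to $\sum_{S\in\mathcal{S}_{\alpha}}[S]$. Since $R(U,\beta)$ has dimension at most $d-2$, this is an equality of cycles. Hence
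$$
\xi=\sum_{S\in\mathcal{S}_{\alpha}}[\overline{S}]+\sum_{k}c_{k}[\Sigma_{k}],
$$
where $c_{k}\in\mathbb{Q}$ and the $\Sigma_{k}$ are integral closed substacks of dimension $d-2$ disjoint from $R(U,\beta)$. Proposition \ref{prop:boundary} gives
$$
I_{\alpha}=\sum_{S\in\mathcal{S}_{\alpha}}w_{X}(S).
$$

A curve in $U$ is disjoint from every $B_{i}$. Thus each of the finitely many components of $R(U,\beta)$ belongs to $\mathcal{S}_{\alpha}$ for exactly one $\alpha$ as above. Summing over $\alpha$ proves the formula, whose right-hand side does not involve $p$. Summing over $\beta$ gives \eqref{eq:period}, in which the inner sum runs over the finite set $\pi_{0}R_{d}(U)$.
\end{proof}

\begin{example}[The nodal quadric threefold]
Let $X\subset\mathbb{P}^{4}$ be the cone over a smooth quadric surface, and let $U=X_{sm}$. The lines through $x$ form two planar pencils, which have in common the line through the vertex. So $R_{3}(U)$ has two components, whose closures are these pencils. On each pencil the cotangent line is $\mathcal{O}_{\mathbb{P}^{1}}(1)$, so both weights equal $1$. The coefficient of $t^{3}$ in $\widehat{G}^{\mathrm{res}}_{X}$ is $3!\cdot2=12$, as for the smooth quadric.
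\end{example}

\subsection{The orbifold invariants}

Suppose that $X$ has terminal quotient singularities. Let $\mathfrak{X}$ be the smooth Deligne-Mumford stack with coarse space $X$ which is isomorphic to $X$ over $X_{sm}$. We use the invariants of \cite{AGV08}, where $\psi$ is the cotangent class of the coarse curve and $\mathbf{1}$ is the point class of the untwisted sector.

\begin{proposition}[Agreement with orbifold invariants]\label{prop:orbifold}
For every class $\beta$ of integral degree $d\geq2$, we have
$$
\langle\tau_{d-2}\mathbf{1}\rangle^{\mathfrak{X}}_{\beta}=\langle\tau_{d-2}\mathbf{1}\rangle^{X,p}_{\beta}.
$$
\end{proposition}

\begin{proof}
The left-hand side is an integral over the stack $\mathcal{K}$ of genus-zero twisted stable maps of class $\beta$ with one untwisted marking. This stack is proper, of virtual dimension $d+n-2$. Passing to coarse spaces gives a morphism $\mathcal{K}\rightarrow\Mbar_{0,1}(X,\beta)$, along which $\psi$ is pulled back. Twisted stable maps are representable, so one with image in $U$ is an ordinary stable map. Hence this morphism is an isomorphism over the free maps to $U$. These are unobstructed, so the virtual class is the fundamental class there. The proof of Theorem \ref{thm:formula}, with $\mathcal{K}$ in place of $\mathscr{M}_{\alpha}$ and $\pi_{0}R(U,\beta)$ in place of $\mathcal{S}_{\alpha}$, shows that the left-hand side is also $\sum_{S\in\pi_{0}R(U,\beta)}w_{X}(S)$.
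\end{proof}

\section{Quantum periods under birational contractions}\label{sec:main}

It remains to apply \eqref{eq:period} to both ends of a birational contraction.

\begin{theorem}\label{thm:main}
Let $g:X\dashrightarrow X'$ be a birational map of terminal Fano varieties whose inverse contracts no prime divisor. Let $E$ be an effective $\mathbb{Q}$-Cartier divisor on $X$ whose support is the union of the prime divisors contracted by $g$. Then, coefficient by coefficient,
$$
\lim_{r\rightarrow+\infty}\widehat{G}^{\mathrm{res}}_{X,rE}(t)=\widehat{G}^{\mathrm{res}}_{X'}(t).
$$
\end{theorem}

\begin{proof}
Let $U$ be the largest open subset of $X_{sm}$ on which $g$ is an open immersion, and identify it with its image in $X'$. A birational map of normal projective varieties is a local isomorphism at the generic point of a prime divisor if and only if it does not contract that divisor. Therefore $U$ is big in $X'$, and
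$$
X\setminus U=\mathrm{Supp}(E)\cup A
$$
for a closed subset $A\supseteq\mathrm{Sing}(X)$ of codimension at least two. Thus $U_{X}=X\setminus A$ is big in $X$, and $U=U_{X}\setminus\mathrm{Supp}(E)$. Choose a very general point $x\in U$, so that Set-up \ref{setup} applies to both $(X,U_{X})$ and $(X',U)$.

Fix $d\geq2$. A curve in $R_{d}(U_{X})$ passes through $x$, so it is not contained in $\mathrm{Supp}(E)$. Its intersection number with $E$ is therefore nonnegative, and is zero exactly when the curve lies in $U$. Hence $E\cdot\beta_{S}\geq0$ for every component $S$ of $R_{d}(U_{X})$, and the components with $E\cdot\beta_{S}=0$ are precisely the components of $R_{d}(U)$. We obtain
\begin{align*}
\lim_{r\rightarrow+\infty}[t^{d}]\,\widehat{G}^{\mathrm{res}}_{X,rE}(t)
&=\lim_{r\rightarrow+\infty}d!\sum_{S\in\pi_{0}R_{d}(U_{X})}w_{X}(S)\,e^{-rE\cdot\beta_{S}}
&&\text{by Theorem \ref{thm:formula}}\\
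&=d!\sum_{S\in\pi_{0}R_{d}(U)}w_{X}(S)
&&\text{as the sum is finite}\\
&=d!\sum_{S\in\pi_{0}R_{d}(U)}w_{X'}(S)
&&\text{by Corollary \ref{cor:weight}}\\
&=[t^{d}]\,\widehat{G}^{\mathrm{res}}_{X'}(t)
&&\text{by Theorem \ref{thm:formula}.}
\end{align*}
In degrees $0$ and $1$ the two series agree by Definition \ref{def:period}.
\end{proof}

\begin{remark}
The example in \cite[\S 5]{HSY26} shows that a single flip can change a one-point invariant. The stable map responsible has a tail of degree $-1$, so the last inequality in the proof of Proposition \ref{prop:boundary} fails for it. This does not affect the proof above, where the dimension count is applied only to the Fano varieties $X$ and $X'$. The passage between them is Corollary \ref{cor:weight}, which requires no positivity of the compactifications.
\end{remark}

\end{document}
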